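\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ox}{\mathcal{O}_X}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}

\begin{document}

\begin{center}
{\large \bfseries \MakeUppercase{Central autoequivalences of K3 surfaces via stable sheaves}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Savelyeva's description of the center of $\Aut(\D^b(X))$ for a complex projective K3 surface $X$. It uses neither Bridgeland stability conditions nor the intersection inequality for spherical twists.
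\end{abstract}

\section{Introduction}

Throughout, $X$ is a complex projective K3 surface, $\D^b(X)$ is its bounded derived category of coherent sheaves, and $\Aut(\D^b(X))$ is the group of $\CC$-linear exact autoequivalences up to isomorphism. The aim of this note is an elementary proof of the following theorem of Savelyeva \cite[Thr.~1.1]{Sav}.

\begin{theorem} \label{main}
The group $\Aut(\D^b(X))$ has center $Z = \Aut^t(X) \times \Z \cdot [1]$.
\end{theorem}

The second factor consists of the shifts. The first consists of the transcendental automorphisms of $X$, i.e.\ those inducing the identity on $\NS(X)$. We view $\Aut(X)$ as a subgroup of $\Aut(\D^b(X))$ via $f \mapsto f_* = (f^{-1})^*$.

The problem goes back to Barbacovi and Kikuta \cite{BK}. They obtained $Z \subset \Aut^t(X) \times \Z \cdot [1]$ by showing, through an inequality on intersection numbers, that a spherical twist determines its spherical object up to shift. Their proof of equality was conditional on Bridgeland's conjecture \cite[Conj.~1.2]{Bri}. The unconditional proof in \cite{Sav} keeps their argument for the first inclusion. For the second it relies on the construction of stability conditions on $\D^b(X)$, on Bridgeland's covering theorem \cite[Thr.~1.1]{Bri}, and on Huybrechts' theorem that spherical objects detect stability conditions \cite[Thr.~3.1]{spherical}.

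None of these results is used here. We follow Savelyeva's plan of proving the next statement by induction along a filtration and then considering a commutator.

\begin{proposition} \label{technical}
If $f \in \Aut^t(X)$, then $f^*E \cong E$ for every rigid object $E \in \D^b(X)$.
\end{proposition}

Recall that $E$ is rigid if $\Hom(E, E[1]) = 0$, and spherical if $\Hom(E, E[j])$ is $\CC$ for $j = 0,\,2$ and zero for all other $j$. Let $\Sph$ be the set of isomorphism classes of spherical objects. On the way to the theorem we recover \cite[Cor.~1.3]{Sav}.

\begin{corollary} \label{kernel}
The kernel of the action of $\Aut(\D^b(X))$ on $\Sph$ is $\Aut^t(X)$. In particular, $\Aut^t(X)$ is a normal subgroup.
\end{corollary}

Three observations shorten the proof. First, the inductive step is a tangent space computation that needs the vanishing of just one $\Hom$ group. Second, a transcendental automorphism preserves $\Coh(X)$ and every polarization, so the induction can be run along the classical filtrations of complexes and sheaves. Third, central autoequivalences and those acting trivially on $\Sph$ both satisfy $\Phi(L) \cong \Phi(\Ox) \otimes L$ for all line bundles $L$, and a look at Hilbert polynomials shows that such a $\Phi$ sends points to shifted points. This last remark takes the place of both the covering theorem and the intersection inequality. All results used without proof are textbook material from \cite{FM}, \cite{K3} and \cite{HL}, and are stated where they are needed.

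As in \cite{Sav}, we abbreviate $\Hom(A, B[j])$ to $(A, B)^j$. By Serre duality this space is dual to $(B, A)^{2-j}$. By Riemann--Roch, $\chi(A, B) = \sum_j (-1)^j \dim (A, B)^j$ depends only on the Chern characters of $A$ and $B$ in $H^*(X, \mathbb{Q})$, and $\chi(A, A)$ is even. We fix an ample line bundle $\Ox(1)$.

\section{Rigid extensions}

In this section we prove the statement that serves as the inductive step.

\begin{proposition} \label{extension}
Let
$$A \xrightarrow{\ i\ } E \xrightarrow{\ p\ } B \xrightarrow{\ \delta\ } A[1]$$
be a distinguished triangle in $\D^b(X)$ with $E$ rigid and $(A, B)^0 = 0$. Then
\begin{itemize}
\item[\rm (i)] $A$ and $B$ are rigid;
\item[\rm (ii)] if $A \to E' \to B \xrightarrow{\delta'} A[1]$ is a distinguished triangle with $E'$ rigid, then $E' \cong E$.
\end{itemize}
\end{proposition}

Part (i) is a form of Mukai's lemma (see \cite{Muk}, \cite[Lem.~2.7]{HMS}, \cite[Sect.~2]{BB}). Part (ii) is \cite[Prop.~2.1]{Sav} with fewer hypotheses. Its proof below imitates the classical argument that a rigid representation of a quiver has an open orbit.

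\begin{proof}
(i) Composition with $i$ and $p$ gives maps
$$(E, A)^1 \to (A, A)^1 \to (A, E)^1 \qquad \text{and} \qquad (B, E)^1 \to (B, B)^1 \to (E, B)^1.$$
In both cases the second map is injective because $(A, B)^0 = 0$, and the first is surjective because the dual space $(B, A)^2$ vanishes. Both composites factor through $(E, E)^1 = 0$, so the middle terms are zero.

(ii) Take any $\eta \in (B, A)^1$. The morphism $i[1] \circ \eta \circ p$ lies in $(E, E)^1 = 0$, hence $\eta \circ p = \delta \circ u$ for some $u \colon E \to B$. The morphism $u \circ i$ lies in $(A, B)^0 = 0$, hence $u = b \circ p$ for some $b \in \End(B)$. Now $(\eta - \delta \circ b) \circ p = 0$, and therefore
\begin{equation} \label{tangent}
\eta = a \circ \delta + \delta \circ b \quad \text{for some } a \in \End(A[1]).
\end{equation}
Consider the morphism of smooth varieties
$$\Aut(A[1]) \times \Aut(B) \to (B, A)^1, \qquad (g, h) \mapsto g \circ \delta \circ h,$$
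whose source is open in the vector space $\End(A[1]) \times \End(B)$. By \eqref{tangent} its differential at $(\id, \id)$ is surjective, so its image contains a non-empty Zariski open subset of $(B, A)^1$. The same holds with $\delta'$ in place of $\delta$. The two images meet, so $\delta' = g \circ \delta \circ h$ for some automorphisms $g$ and $h$. Thus the cones $E[1]$ and $E'[1]$ of $\delta$ and $\delta'$ are isomorphic.
\end{proof}

\section{Automorphisms preserving rigid objects}

We turn to Proposition \ref{technical}. Fix $f \in \Aut^t(X)$ and call an object $E$ \emph{bad} if it is rigid and $f^*E \not\cong E$. By a filtration of $E$ with factors $A_1, \ldots, A_n$ we mean a sequence of distinguished triangles $E_{j-1} \to E_j \to A_j \to E_{j-1}[1]$ with $E_0 = 0$ and $E_n = E$.

\begin{lemma} \label{bad_factor}
Suppose a bad object $E$ has a filtration whose factors satisfy $(A_j, A_k)^0 = 0$ for $j < k$. Then one of the factors is bad.
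\end{lemma}

\begin{proof}
We have $(E_{n-1}, A_n)^0 = 0$, so $E_{n-1}$ and $A_n$ are rigid by Proposition \ref{extension}\,(i). If $f^*$ preserved both of them, the rigid object $f^*E$ would fit into a distinguished triangle $E_{n-1} \to f^*E \to A_n \to E_{n-1}[1]$, and Proposition \ref{extension}\,(ii) would give $f^*E \cong E$. So $A_n$ or $E_{n-1}$ is bad, and we conclude by induction on $n$.
\end{proof}

From now on, (semi)stability means Gieseker (semi)stability of pure sheaves, of any dimension, with respect to $\Ox(1)$. We need the following facts, see \cite[Ch.~1]{HL}.
\begin{itemize}
\item[(a)] A coherent sheaf has a finite filtration with pure factors of strictly increasing dimension (the torsion filtration). A pure sheaf has a finite filtration with semistable factors of strictly decreasing reduced Hilbert polynomial (the Harder--Narasimhan filtration). In both, every morphism from an earlier factor to a later one is zero.
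\item[(b)] The semistable sheaves with a given reduced Hilbert polynomial, together with $0$, form an abelian subcategory of $\Coh(X)$ that is closed under extensions. Its objects have finite length, and its simple objects are the stable sheaves in it.
\end{itemize}

Filtrations of this kind were applied to rigid sheaves on del Pezzo surfaces by Kuleshov and Orlov \cite{KO}. The last paragraph of the proof below is Mukai's uniqueness argument \cite{Muk}, applied to transcendental automorphisms as in \cite[App.~A]{spherical}.

\begin{proof}[Proof of Proposition \ref{technical}]
Suppose there is a bad object. Its standard truncations form a filtration whose factors are its shifted cohomology sheaves $\Hc^j[-j]$, in order of increasing $j$. Lemma \ref{bad_factor} applies, as there are no negative Ext groups between sheaves. After a shift we obtain a bad sheaf. Applying the lemma to the two filtrations in (a), we obtain a bad pure sheaf and then a bad semistable sheaf.

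Let $E$ be a bad semistable sheaf of minimal length in its category (b), and let $S \subset E$ be a simple subobject in this category. Choose $A \subset E$ maximal among the subsheaves that are iterated extensions of copies of $S$. A non-zero morphism $S \to E/A$ would be injective by (b), and the preimage in $E$ of its image would contradict the maximality of $A$. Hence $(S, E/A)^0 = 0$, and so $(A, E/A)^0 = 0$. By Lemma \ref{bad_factor} one of $A$ and $E/A$ is bad. As $A \ne 0$, minimality forces $E = A$.

Thus $E$ is an iterated extension of $m \geqslant 1$ copies of $S$. Since $E$ is rigid,
$$m^2 \chi(S, S) = \chi(E, E) = 2 \dim (E, E)^0 > 0.$$
The number $\chi(S, S) = 2 - \dim (S, S)^1$ is therefore positive and even. It follows that $(S, S)^1 = 0$ and $E \cong S^{\oplus m}$.

As $f$ acts trivially on $\NS(X)$, the sheaf $f^*S$ is stable and has the same Chern character as $S$. Hence $\chi(S, f^*S) = 2$, and by Serre duality there is a non-zero morphism $S \to f^*S$ or $f^*S \to S$. It is an isomorphism by (b). So $f^*E \cong E$, a contradiction.
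\end{proof}

\section{Computing the center}

To deduce the theorem we need to recognize when an autoequivalence comes from an automorphism. Call an autoequivalence \emph{standard} if it is isomorphic to
\begin{equation} \label{standard}
M \otimes f^*(-)[k]
\end{equation}
for a line bundle $M$, an automorphism $f \in \Aut(X)$ and an integer $k$. Standard autoequivalences form a group.

We use the usual criterion: an autoequivalence $\Psi$ is standard if $\Psi(\mathcal{O}_x)$ has finite support for every closed point $x$. Indeed, a complex with finite support, with endomorphism algebra $\CC$ and without negative self-extensions has the form $\mathcal{O}_y[k]$ by \cite[Lem.~4.5]{FM}. The integer $k$ is locally constant in $x$ by \cite[Cor.~6.14]{FM}, and an autoequivalence sending all point sheaves to point sheaves is standard by \cite[Cor.~5.23]{FM}.

\begin{lemma} \label{line_bundles}
Let $\Phi$ be an autoequivalence such that $\Phi(L) \cong \Phi(\Ox) \otimes L$ for every line bundle $L$. Then $\Phi$ is of the form \eqref{standard} with $f \in \Aut^t(X)$.
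\end{lemma}

\begin{proof}
For a closed point $x$ put $P = \Phi^{-1}(\mathcal{O}_x)$. For $n \gg 0$ and all $j$, Serre vanishing and the assumption give
$$H^0(X, \Hc^j(P)(n)) \cong (\Ox(-n), P)^j \cong (\Phi(\Ox)(-n), \mathcal{O}_x)^j \cong (\Phi(\Ox), \mathcal{O}_x)^j.$$
The right-hand side does not depend on $n$. So each cohomology sheaf $\Hc^j(P)$ has constant Hilbert polynomial, that is, finite support. Hence $\Phi^{-1}$ is standard, and so is $\Phi$. The assumption now reads $M \otimes f^*L \cong M \otimes L$ for all $L$, which gives $f \in \Aut^t(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kernel}]
Spherical objects are rigid, so $\Aut^t(X)$ lies in the kernel by Proposition \ref{technical}. For the opposite inclusion, which is due to Huybrechts \cite[App.~A]{spherical}, note that line bundles are spherical. Thus Lemma \ref{line_bundles} applies to every $\Phi$ in the kernel, and $M[k] \cong \Phi(\Ox) \cong \Ox$ shows that $\Phi \in \Aut^t(X)$.
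\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Shifts are central and no non-trivial shift is an automorphism, so the two factors generate their direct product.

Let $\Phi \in Z$. It commutes with tensoring by any line bundle, so by Lemma \ref{line_bundles} it is of the form \eqref{standard} with $f \in \Aut^t(X)$. It also commutes with the spherical twist $T$ around $\Ox$, an autoequivalence that sends $F$ to the cone of the evaluation map $\mathrm{R}\Gamma(X, F) \otimes \Ox \to F$ (see \cite[Sect.~8.1]{FM}). For a closed point $x$ with ideal sheaf $\Ic_x$ we have $T(\mathcal{O}_x) \cong \Ic_x[1]$. Putting $y = f^{-1}(x)$, we obtain
$$M \otimes \Ic_y[k+1] \cong \Phi(T(\mathcal{O}_x)) \cong T(\Phi(\mathcal{O}_x)) \cong \Ic_y[k+1].$$
Hence $M \otimes \Ic_y \cong \Ic_y$, and taking double duals gives $M \cong \Ox$. Thus $\Phi \in \Aut^t(X) \times \Z \cdot [1]$.

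It remains to show that $\Aut^t(X)$ is central. The group $\Aut(\D^b(X))$ acts on the Mukai lattice by Hodge isometries \cite[Cor.~10.7]{FM}, extending the action of $\Aut(X)$. Its action on the line $H^{2,0}(X)$ is a character
$$\rho \colon \Aut(\D^b(X)) \to \CC^*.$$
We recall why $\rho$ is injective on $\Aut^t(X)$. Suppose an automorphism $g$ acts trivially on $\NS(X)$ and on $H^{2,0}(X)$. For $v \in H^2(X, \Z)$ the class $g^*v - v$ is orthogonal to both, so it lies in $\NS(X) \cap \NS(X)^\perp = 0$. As $\Aut(X)$ acts faithfully on $H^2(X, \Z)$ by \cite[Ch.~15, Prop.~2.1]{K3}, we get $g = \id$.

Now take $f \in \Aut^t(X)$ and any autoequivalence $\Phi$. Their commutator lies in $\Aut^t(X)$, because this subgroup is normal by Corollary \ref{kernel}. It also lies in $\ker \rho$, because $\CC^*$ is abelian. Hence it is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} F.~Barbacovi, K.~Kikuta, \emph{Spherical twists, relations and the center of autoequivalence groups of K3 surfaces}, arXiv:2210.00228.

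\bibitem{BB} A.~Bayer, T.~Bridgeland, \emph{Derived automorphism groups of K3 surfaces of Picard rank 1}, Duke Math. J. 166 (2017), 75--124.

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008), 241--291.

\bibitem{FM} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{spherical} D.~Huybrechts, \emph{Stability conditions via spherical objects}, Math. Z. 271 (2012), 1253--1270.

\bibitem{K3} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{HL} D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i, P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008), 134--162.

\bibitem{KO} S.~Kuleshov, D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995), 479--513.

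\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

\bibitem{Sav} A.~Savelyeva, \emph{Central derived autoequivalences of K3 surfaces}, arXiv:2409.16877.

\end{thebibliography}

\end{document}
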